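\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
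\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Waring's problem for division algebras]{Waring's problem for division algebras over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a central simple algebra over a number field, every element in the span of the values of a non-commutative polynomial is a linear combination of an absolutely bounded number of values. This answers a question of Bre\v{s}ar and Mart\'inez for central algebras over number fields. The proof rests on estimates for exponential sums over a conjugacy class in a division algebra, in which the number of variables does not depend on the degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

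\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ over a field $k$. Given a non-commutative polynomial $f\in k\langle X_1,\dots,X_d\rangle$, write
$$
f(A)=\{f(a_1,\dots,a_d): a_1,\dots,a_d\in A\}.
$$
The \emph{width} of $f$ in $A$ is the least $w\ge 1$ such that every element of the $k$-linear span of $f(A)$ is a linear combination of $w$ elements of $f(A)$. This paper is concerned with the \emph{Waring constant} $W_A$, which is the largest width of any polynomial in $A$. Since $A$ has dimension $n^2$, we always have
\begin{equation}\label{eq:trivial}
W_A\le n^2.
\end{equation}

Much more is known when $A=M_n(\CC)$. Bre\v{s}ar \cite{B} obtained a bound that is independent of $n$, and Bre\v{s}ar and \v{S}emrl \cite{BS} proved that $W_A\le 5$, with $W_A\ge 3$ for some $n$. By work of Bre\v{s}ar and Vol\v{c}i\v{c} \cite{BV}, a fixed polynomial has width at most $3$ once $n$ is large enough. For division algebras there are results on particular polynomials. Thus Amitsur and Rowen \cite{AR} showed that $X_1X_2-X_2X_1$ has width at most $2$, and Jang \cite{Jang} has recently shown that this is sharp. For general $f$, we know of no improvement on \eqref{eq:trivial}. Bre\v{s}ar and Mart\'inez \cite[\S~4.1]{BM} describe this case as entirely open, and they ask whether $W_A$ is bounded as $A$ runs over the finite-dimensional division algebras over a given field. We shall prove that it is, for central algebras over a number field.

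\begin{theorem}\label{THM:main}
There is an absolute constant $C$ such that $W_A\le C$, for every number field $k$ and every central simple $k$-algebra $A$.
\end{theorem}

The constant depends neither on the degree nor on the field. The value given by the proof is very large, and we have not tried to optimise it. Our argument is arithmetic. It leaves the question open over general fields, and also when the coefficients are confined to a proper subfield of the centre.

The set $f(A)$ is closed under conjugation, and for a division algebra this is the only property of $f$ that we use. Theorem \ref{THM:main} will be deduced from the following statement about a single conjugacy class.

\begin{theorem}\label{THM:conj}
There is an absolute constant $C'$ with the following property. Let $D$ be a central division algebra over a number field $k$, and let $a\in D\setminus k$. Then every element of $D$ with reduced trace zero is a $k$-linear combination of at most $C'$ conjugates of $a$.
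\end{theorem}

The coefficients cannot be restricted to $\pm1$. Indeed, if $D$ remains a division algebra at some finite place, then all conjugates of $a$ have the same valuation there.

In a matrix algebra one can produce linear spaces by conjugating with unipotent elements. A division algebra has no such elements, and we proceed by counting instead. We show that the sums of boundedly many conjugates of $a$ make up a positive proportion of the trace zero elements in a box of side $H$. An iteration modelled on the $p$-adic proof of Vinogradov's mean value theorem \cite[Chapter~5]{Vau} gives this up to a factor $H^{\eps n^2}$, but the number of summands grows as $\eps$ shrinks. To remove this factor we study the frequencies at which the relevant exponential sum is large. As in the work of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} on random walks on tori, these lie close to rational points. Uniformity in $n$ is obtained by allowing denominators in $D$, a feature shared with the non-abelian circle method of Arala, Getz, Hou, Hsu, Li and Wang \cite{AGHHLW}.

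\section{Background on conjugacy classes}

In this section we reduce Theorems \ref{THM:main} and \ref{THM:conj} to a statement about division algebras of large degree. We write $\tr$ for the reduced trace and $\Ad(x)Y=xYx^{-1}$. The following piece of linear algebra will be used twice.

\begin{lemma}\label{lem:span}
Let $F$ be a field of characteristic zero and let $n/4\le r\le n/2$. Let $\fm\subset M_n(F)$ be the space of matrices supported in the upper right $r\times r$ corner. Then $\fsl_n(F)$ is a sum of $30$ conjugates of $\fm$.
\end{lemma}

\begin{proof}
Suppose first that $n=2r$. Both off-diagonal blocks are conjugates of $\fm$. Modulo these blocks, the conjugate of $\fm$ by $\left(\begin{smallmatrix}1&0\\ c&1\end{smallmatrix}\right)$ consists of the matrices $\diag(-Yc,cY)$, for $Y\in M_r(F)$. Take $c=1,c_1,c_2$, where $c_1,c_2$ generate $M_r(F)$. We obtain all the matrices $\diag(-Y,Y)$ and $\diag(0,[c_i,Y])$. Since only scalars commute with both $c_1$ and $c_2$, we have $[c_1,M_r(F)]+[c_2,M_r(F)]=\fsl_r(F)$. Hence five conjugates suffice.

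In general, split $\{1,\dots,n\}$ into four sets of size at most $r$. The union of any two is contained in a set of size $2r$, and the six resulting copies of $\fsl_{2r}(F)$ span $\fsl_n(F)$.
\end{proof}

The next result will be proved in \S~\ref{sec:proof}.

\begin{theorem}\label{THM:large}
There are absolute constants $n_0$ and $s_0$ with the following property. Let $D$ be a central division algebra of degree $n\ge n_0$ over a number field $k$. Let $a\in D\setminus k$ and $b\in D$, with $\tr(b)=0$. Then there exist $\lambda\in k^\times$ and $\alpha_i,\beta_i\in D^\times$ such that
$$
\lambda b=\sum_{i=1}^{s_0}\left(\alpha_ia\alpha_i^{-1}-\beta_ia\beta_i^{-1}\right).
$$
\end{theorem}

\begin{proof}[Deduction of Theorems \ref{THM:main} and \ref{THM:conj}]
The adjoint representation is irreducible and $D^\times$ is Zariski dense in $\GL_n$. Hence the elements $\alpha a\alpha^{-1}-a$ span the trace zero part of $D$, and $n^2$ conjugates always suffice. Thus Theorem \ref{THM:conj} holds with $C'=\max\{n_0^2,2s_0\}$.

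Turning to Theorem \ref{THM:main}, we may assume that $f(A)\not\subseteq k$. It is enough to represent the elements of trace zero. Indeed, if the span of $f(A)$ contains anything else, then $f$ has a value of non-zero trace, and one extra term suffices. When $A$ is a division algebra we apply Theorem \ref{THM:conj} to a non-central value of $f$.

Suppose next that $A=M_m(\Delta)$, with $m\ge 2$. Here we use square-zero elements, following \cite{B}. The value of $f$ at generic $n\times n$ matrices is a non-central element of a division algebra \cite[\S~3.2]{Row}. By Zariski density, $f$ therefore has a value $a\in A$ which is diagonalisable over $\overline{k}$, and whose eigenvalues have multiplicity at most $n/2$. Put $m'=\lfloor m/2\rfloor$ and $r=m'n/m$, so that $n/3\le r\le n/2$. We can pick $r$ disjoint pairs from an eigenbasis, with distinct eigenvalues in each pair. The sums of the pairs span a space $V\subset\overline{k}^{\,n}$ with $\dim(V+aV)=2r$. By density again, we may conjugate $a$ in $A$ so that its lower left corner in $M_{m'}(\Delta)$ is invertible.

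Let $\fm\cong M_{m'}(\Delta)$ be the upper right corner of $A$, and let $Y\in\fm$ correspond to an invertible matrix. Then
$$
(1+Y)a(1+Y)^{-1}+(1-Y)a(1-Y)^{-1}-2a=-2YaY
$$
is another element of this kind. All such elements are conjugate, and every element of $\fm$ is a sum of two of them. By Lemma \ref{lem:span} and density, $30$ conjugates of $\fm$ under $A^\times$ span the trace zero part of $A$. Hence $180$ conjugates of $a$ suffice.
\end{proof}

\section{Exponential sums over a conjugacy class}\label{sec:sums}

Let $k,D,a$ be as in Theorem \ref{THM:large}, with $n\ge 30$. Let $\fg$ be the trace zero part of $D$, of dimension $N=n^2-1$, and let $G=\SL_1(D)$. Write $\A$ for the ad\`eles of $k$ and fix a non-trivial character $\psi$ of $\A/k$. The pairing $\psi(\tr(ZB))$ identifies the dual of $\fg$ with $\TT=\fg_\A/\fg$, which we give measure $1$. We shall use the compactness of $G(k)\backslash G(\A)$ and the approximation theorems for $G$, for which see \cite[Chapters~5 and~7]{PR}.

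Fix a finite place $v\nmid n$ at which $D$ splits and $\psi$ is unramified. Let $F=k_v$, with ring of integers $\fo$, uniformiser $\varpi$ and residue field of size $q$, and let $\A'$ be the ad\`eles away from $v$. Put $r=\lfloor n/3\rfloor$. Since $k(a)$ is a field of degree at least $2$, each eigenspace of $a$ has dimension at most $n/2$, and so a generic $r$-dimensional subspace contains no eigenvector. We may therefore identify $D\otimes F$ with $M_n(F)$ in such a way that the span of the last $r$ basis vectors contains no non-zero $a$-invariant subspace. After subtracting a scalar from $a$ and rescaling, we may assume that $a\in\fsl_n(\fo)$.

We write $\|Y\|$ for the largest absolute value of an entry of $Y_v$, where $|\varpi|=q^{-1}$. An element is called \emph{bounded} if its component away from $v$ lies in a fixed compact set. There are $O(T^{n^2})$ bounded $Y\in D$ with $\|Y\|\le T$, for $T\ge1$, and $O(T^N)$ of them lie in $\fg$. Compact sets and implied constants may depend on $k,D,a,b$ and on the fixed choices made in this section. They never depend on the parameters $t,x,Z,\eta$ introduced below.

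We divide matrices into blocks of sizes $n-r$ and $r$. Let $\fn$ be the upper right block. Let $P$ and $U^-$ be the block upper triangular and block lower unitriangular subgroups of $\SL_n(F)$. Put
$$
g=\diag(\varpi^{-r}I_{n-r},\varpi^{n-r}I_r)\in\SL_n(F),\qquad H_t=q^{nt},
$$
for integers $t\ge0$. Then $\Ad(g)$ multiplies the upper right block by $\varpi^{-n}$ and the lower left block by $\varpi^n$. Let $K=\SL_n(\fo)$ and let $K(e)$ be its principal congruence subgroup of level $\varpi^e$. For $e\ge 1$ we have
\begin{equation}\label{eq:iwahori}
K(e)=(U^-\cap K(e))(P\cap K(e)),\qquad g^{-t}(P\cap K(e))g^t\subseteq K(e),
\end{equation}
and the first decomposition respects Haar measure.

Lemma \ref{lem:span} and the Iwasawa decomposition provide $w_1,\dots,w_{30}\in K$ such that $\sum_i\Ad(w_i)\fn=\fsl_n(F)$. We fix $e_0\ge1$ so large that the following hold:
\begin{enumerate}
\item[(A)] $\sum_i\Ad(w_iu_i)\fn=\fsl_n(F)$ for all $u_1,\dots,u_{30}\in K(e_0)$;
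\item[(B)] the map $K(e_0)\to\fn$ that takes $y$ to the upper right block of $y^{-1}ay$ is a submersion.
\end{enumerate}
To see that (B) is possible, note that the cokernel of the derivative at $y=1$ is dual to the space of matrices in the lower left block that commute with $a$. The image of such a matrix is $a$-invariant and lies in the span of the last $r$ basis vectors, so that it is zero.

Let $U=U^-\cap K(e_0)$. The group $G(k)$ is dense in $G(F)$, and $G(k)\cap K(e_0)$ is a cocompact lattice in $G(\A')$. Hence there is a smooth compactly supported function $\chi'\ge0$ on $G(\A')$ such that $\chi=\chi'\otimes\mathbf{1}_{K(e_0)}$ satisfies $\sum_{\gamma\in G(k)}\chi(\gamma^{-1}z)=1$ for all $z\in G(\A)$. Put $\cX=\supp(\chi')\times K$, so that $G(\A)=G(k)\cX$. For $x\in G(\A)$ we define a probability measure on $G(k)$, and an exponential sum, by
$$
\mu_{t,x}(\gamma)=\EE_{u\in U}\,\chi(\gamma^{-1}xug^t),\qquad
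S_t(x,Z)=\sum_{\gamma\in G(k)}\mu_{t,x}(\gamma)\,\psi(\tr(Z\gamma a\gamma^{-1})).
$$
If $x$ is bounded and $x_v\in K$, then any $\gamma$ in the support of $\mu_{t,x}$ is bounded and satisfies $\gamma_v\in Kg^tK$. In particular $\|\gamma a\gamma^{-1}\|\le H_t$. For $\gamma\in G(k)$ and $0\le j\le t$ we have
\begin{equation}\label{eq:markov}
S_t(x,Z)=S_t(\gamma^{-1}x,\gamma^{-1}Z\gamma),\qquad
S_t(x,Z)=\EE_{u\in U}\,S_{t-j}(xug^j,Z),
\end{equation}
the second identity holding because $g^jUg^{-j}\subseteq U$. For each coset $u\in U/g^jUg^{-j}$, choose $\gamma_u\in G(k)$ such that $y_u=\gamma_u^{-1}xug^j$ lies in $\cX$. Then
\begin{equation}\label{eq:split}
S_t(x,Z)=\EE_{u\in U}\,S_{t-j}(y_u,\gamma_u^{-1}Z\gamma_u).
\end{equation}

We postpone the proof of the following mean value estimate to \S~\ref{sec:mean}.

\begin{proposition}\label{prop:mean}
For every $\eps>0$ there exist positive integers $s$ and $n_0$, depending only on $\eps$, such that the following holds when $n\ge n_0$. If $\cC\subset G(\A')$ is compact and $x\in\cC\times K$, then
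$$
\int_\TT|S_t(x,Z)|^{2s}\,\mathrm{d}Z\ll_{\cC,\eps} H_t^{-N+\eps n^2}.
$$
\end{proposition}

Until \S~\ref{sec:mean} we take $\eps=10^{-3}$, we fix the corresponding $s$, and we assume that $n\ge n_0$. We also put $\kappa=\eps/(2s+1)$. For $0<\eta\le1$, let
$$
\cL_t(\eta)=\{Z\in\TT: |S_t(x,Z)|\ge\eta\text{ for some }x\in\cX\}.
$$

\begin{lemma}\label{lem:cover}
There is a compact set $\Omega\subset\fg_{\A'}$ such that $\cL_t(\eta)$ is covered by $O(\eta^{-2s}H_t^{\eps n^2})$ translates of the image in $\TT$ of
$\cD_t=\Omega\times\varpi^{nt}\fsl_n(\fo)$.
\end{lemma}

\begin{proof}
By \eqref{eq:iwahori}, the average over $U$ that defines $\mu_{t,x}$ may be replaced by an average over $K(e_0)$. Thus $S_t(x,Z)$ is right invariant in $x$ under a fixed compact open subgroup of the finite ad\`elic points. Sobolev's inequality in the archimedean variables now gives
$$
\sup_{x\in\cX}|S_t(x,Z)|^{2s}\ll\sum_\partial\int_{\cC\times K}|\partial S_t(x,Z)|^{2s}\,\mathrm{d}x,
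$$
for some compact set $\cC$, where $\partial$ runs over finitely many left invariant differential operators. The sum $\partial S_t$ is obtained from $S_t$ on replacing $\chi$ by $\partial\chi$. We have $|\partial\chi(z)|\ll\sum_\omega\chi(z\omega)$, with $\omega$ running over a finite subset of $G(\A')$. Hence the Fourier coefficients of $\partial S_t(x,\cdot)$ are majorised by a multiple of those of $\sum_\omega S_t(x\omega,\cdot)$. Since $2s$ is even, $\partial S_t$ also obeys the bound in Proposition \ref{prop:mean}.

The frequencies $B\in\fg$ of $\Phi=(\partial S_t(x,\cdot))^s$ are bounded and satisfy $\|B\|\le H_t$. Choose a Schwartz--Bruhat function $\phi'\ge0$ on $\fg_{\A'}$ that is at least $1$ on the relevant compact set, and whose Fourier transform has compact support $\Omega$. Put $\phi(B)=\phi'(B)\mathbf{1}_{\|B\|\le H_t}$. Suppose that $Z_i-Z_j\notin\fg+\cD_t$ whenever $i\ne j$. Then Poisson summation gives
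$$
\sum_{B\in\fg}\phi(B)\Big|\sum_ic_i\psi(\tr(Z_iB))\Big|^2\ll H_t^N\sum_i|c_i|^2,
$$
for any $c_i\in\CC$. By duality we obtain the large sieve inequality $\sum_i|\Phi(Z_i)|^2\ll H_t^N\int_\TT|\Phi|^2$. It follows that
$$
\sum_i\sup_{x\in\cX}|S_t(x,Z_i)|^{2s}\ll H_t^{\eps n^2}.
$$
We conclude by taking a maximal such family of points $Z_i$ in $\cL_t(\eta)$.
\end{proof}

We next introduce a height on $D_\A$. Fix a $k$-basis $b_1,\dots,b_{n^2}$ of $D$, so that left multiplication by $\theta\in D\otimes k_w$ is given by an $n^2\times n^2$ matrix. Let $\langle\theta\rangle_w$ be the largest normalised absolute value of a minor of this matrix, including the empty minor $1$. For $\theta\in D_\A$, put
$$
h_t(\theta)=\Big(\langle\varpi^{-nt}\theta_v\rangle_v\prod_{w\ne v}\langle\theta_w\rangle_w\Big)^{1/n^2}.
$$

\begin{lemma}\label{lem:height}
The height has the following properties.
\begin{enumerate}
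\item $h_t(\theta\pm\theta')\ll h_t(\theta)h_t(\theta')$.
\item $h_t(c\theta c')\ll_{c,c'}h_{t'}(\theta)$, if $c,c'\in D$ and $|t-t'|\le1$.
\item $h_t(B)\ge H_t$ for every non-zero $B\in D$.
\item Suppose that $X\in D^\times$ and $\theta X$ are bounded, with $\|X\|\le Q$ and $\|\theta X\|\le Q/H_t$. Then $h_t(\theta)\ll Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the Laplace and Cauchy--Binet formulae. Since $D$ is a division algebra, the matrix of a non-zero $B\in D$ has non-zero determinant, and (3) follows from the product formula. For (4), the minors of $\theta$ are the maximal minors of the block matrix $\binom{1}{\theta}$, up to sign. Multiplying them by $\det X$ gives the maximal minors of $\binom{X}{\theta X}$. At $v$ we argue in the same way with $\varpi^{-nt}\theta_v$. Applying the product formula to $\det X$, we obtain $h_t(\theta)^{n^2}\ll Q^{n^2}$.
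\end{proof}

The set $\Sigma=G(k)\cap\cX Ug\cX^{-1}$ is finite. Expand each of the elements
$$
b_i,\qquad b_ib_j,\qquad \sigma b_i\sigma^{-1}\quad(\sigma\in\Sigma)
$$
in our basis, and let $\cE\subset D$ be the finite set of all partial sums of these expansions. We say that $Z\in\fg_\A$ is \emph{$t$-reduced} if $h_t([Z,c])\le H_t^{1/4}$ for all $c\in\cE$.

Let $t_*$ denote a sufficiently large constant. Parts (1)--(3) of Lemma \ref{lem:height} give the following principle, in which $c,c'$ are drawn from any fixed finite subset of $D$.
\begin{enumerate}
\item[($\star$)] Let $t\ge t_*$. If $B\in D$ is a sum of at most three terms $c\theta c'$, each with $h_{t'}(\theta)\le H_{t'}^{1/4}$ for some $|t'-t|\le1$, then $B=0$.
\end{enumerate}

\begin{lemma}\label{lem:weyl}
If $t\ge t_*$, then every point of $\cL_t(H_t^{-\kappa n^2})$ has a $t$-reduced representative in $\fg_\A$.
\end{lemma}

\begin{proof}
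Let $\eta=H_t^{-\kappa n^2}$, and suppose that $|S_t(x,Z)|\ge\eta$, with $x\in\cX$ and $Z\in\fg_\A$. We use \eqref{eq:split} with $j=\lfloor t/10\rfloor$. Put $T=\|g^j\|=H_j^{r/n}$, so that $H_t^{1/40}\ll T\le H_j^{1/3}$. The elements $\gamma_u$ are bounded and satisfy $\|\gamma_u\|\le T$.

With probability at least $\eta/2$, the point $\gamma_u^{-1}Z\gamma_u$ lies in $\cL_{t-j}(\eta/2)$. By Lemma \ref{lem:cover} there is therefore a point $Z^*\in\fg_\A$ such that
\begin{equation}\label{eq:cell}
\gamma_u^{-1}Z\gamma_u\in Z^*+\cD_{t-j}+\fg
\end{equation}
with probability $\gg\eta^{2s+1}H_t^{-\eps n^2}=H_t^{-2\eps n^2}\gg T^{-0.08n^2}$. If $\gamma_u=\gamma_{u'}$, then $g^{-j}u^{-1}u'g^j\in K$. Hence each value of $\gamma_u$ has probability
$$
\ll H_j^{-r(n-r)}=T^{-n(n-r)}\le T^{-2n^2/3}.
$$
Thus the set $\Gamma$ of elements $\gamma_u$ satisfying \eqref{eq:cell} has $\#\Gamma\gg T^{0.58n^2}$.

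Let $c\in\cE$. The expression $c\gamma+\gamma'$ takes only $O(T^{n^2})$ values on $\Gamma^2$. For large $t$ there are therefore distinct pairs in $\Gamma^2$ with $c\gamma_1+\gamma_2=c\gamma_3+\gamma_4$. Then $X=\gamma_1-\gamma_3$ is non-zero and $cX=\gamma_4-\gamma_2$. Write $\Lambda(Y)=ZY-YZ^*$. By \eqref{eq:cell}, for each $\gamma\in\Gamma$ the element $\Lambda(\gamma)$ is congruent modulo $D$ to a bounded element of norm $O(TH_j/H_t)$. The same is then true of
$$
\Lambda(cX)-c\Lambda(X)=[Z,c]X.
$$
Since $X$ is invertible in $D$, Lemma \ref{lem:height}(4) shows that there exists $\delta(c)\in D$ with
$$
h_t([Z,c]-\delta(c))\ll TH_j\le H_t^{2/15}.
$$
In particular this height is at most $H_t^{1/4}$ for $t\ge t_*$.

If $c$ and $c+\lambda b_i$ are consecutive partial sums in $\cE$, then ($\star$) shows that $\delta(c+\lambda b_i)=\delta(c)+\lambda\delta(b_i)$. Hence $\delta$ is the restriction to $\cE$ of a $k$-linear map on $D$. It also follows from ($\star$) that $\delta(b_ib_j)=\delta(b_i)b_j+b_i\delta(b_j)$. This linear map is therefore a derivation, and so it equals $[B,\cdot]$ for some $B\in\fg$. The point $Z-B$ is $t$-reduced.
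\end{proof}

\begin{lemma}\label{lem:rigid}
Let $t\ge t_*$ and let $Z'$ be $t$-reduced.
\begin{enumerate}
\item If $Z$ is $t$-reduced and $Z-Z'=B+\theta$, with $B\in\fg$ and $\theta\in\cD_t-\cD_t$, then $B=0$. In particular, reduced representatives are unique.
\item If $Z$ is $(t+1)$-reduced and $\sigma^{-1}Z\sigma-Z'=B\in\fg$, with $\sigma\in\Sigma$, then $B=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case we have $[B,b_i]=[Z,b_i]-[Z',b_i]-[\theta,b_i]$, where $h_t([\theta,b_i])\ll1$. In the second we have $[B,b_i]=\sigma^{-1}[Z,\sigma b_i\sigma^{-1}]\sigma-[Z',b_i]$. In both cases ($\star$) shows that $B$ is central. Since $\tr(B)=0$, it vanishes.
\end{proof}

\section{Large values and proof of the main result}\label{sec:proof}

In this section we prove Theorem \ref{THM:large}. Fix $x'\in\supp(\chi')$ and put $x_i=(x',w_i)\in\cX$, for $1\le i\le 30$. Let
$$
\cZ=\{Z\in\TT: |S_t(x_i,Z)|\ge\eta\text{ for }1\le i\le30\}.
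$$
We claim that
\begin{equation}\label{eq:level}
\vol(\cZ)\ll\eta^{-s_1}H_t^{-N},\qquad\text{where } s_1=30(4s+2),
\end{equation}
for all $t\ge0$ and $0<\eta\le1$. The idea is to pass down to a scale $\tau$ at which the loss in Lemma \ref{lem:cover} is a fixed power of $\eta$, using the reduced representatives to keep track of $Z$ on the way.

Let $\tau\ge t_*$ be the least integer with $H_\tau^{-\kappa n^2}\le\eta/2$. Then $H_\tau^{\kappa n^2}\ll\eta^{-1}$, whence
\begin{equation}\label{eq:bottom}
\eta^{-2s}H_\tau^{\eps n^2}\ll\eta^{-4s-1}.
\end{equation}
If $t\le\tau$, then \eqref{eq:level} follows from this and Lemma \ref{lem:cover}. We may therefore assume that $t>\tau$.

Fix $i$ for the moment. Let $u_1,u_2,\dots$ be independent uniform elements of $U$, and consider the random walk
$$
z_j=x_iu_1gu_2g\cdots u_jg\in x_iUg^j\qquad(0\le j\le t-\tau).
$$
By \eqref{eq:markov}, the sequence $S_{t-j}(z_j,Z)$ is a martingale, with absolute value at most $1$. We say that $Z$ \emph{survives} if all its terms have absolute value at least $\eta/2$. Stopping at the first term that does not, we find for $Z\in\cZ$ that
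$$
\eta\le|S_t(x_i,Z)|\le\eta/2+\PP(Z\text{ survives}).
$$
Now take independent walks for the $30$ values of $i$. By Fubini's theorem, they can be fixed so that the set $\cZ'$ of points of $\cZ$ that survive all of them satisfies
\begin{equation}\label{eq:survive}
\vol(\cZ')\ge(\eta/2)^{30}\vol(\cZ).
\end{equation}

Along each walk, choose $\gamma_j\in G(k)$ with $\gamma_j^{-1}z_j\in\cX$ and $\gamma_0=1$. Then $\gamma_j^{-1}\gamma_{j+1}\in\Sigma$. For $Z\in\cZ'$ we have $\gamma_j^{-1}Z\gamma_j\in\cL_{t-j}(\eta/2)$, and so this point has a $(t-j)$-reduced representative, by Lemma \ref{lem:weyl}. Let $\tilde Z$ be the $t$-reduced representative of $Z$, which does not depend on the walk. Lemma \ref{lem:rigid}(2) and induction show that $\gamma_j^{-1}\tilde Z\gamma_j$ is itself $(t-j)$-reduced, for every $j$.

Write $\gamma^{(i)}$ for the last element $\gamma_{t-\tau}$ attached to the $i$th walk. Cover $\cL_\tau(\eta/2)$ as in Lemma \ref{lem:cover}, and sort the points $Z\in\cZ'$ according to the translates of $\cD_\tau$ that contain the $30$ points $\Ad(\gamma^{(i)})^{-1}Z$. By \eqref{eq:bottom}, there are $O(\eta^{-30(4s+1)})$ classes. Let $Z,Z'$ lie in the same class and put $\theta=\tilde Z-\tilde Z'$. Then Lemma \ref{lem:rigid}(1) gives
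$$
\Ad(\gamma^{(i)})^{-1}\theta\in\cD_\tau-\cD_\tau\qquad(1\le i\le30).
$$
These relations hold in $\fg_\A$, and not merely modulo $\fg$.

Since $\gamma^{(i)}\in x_iUg^{t-\tau}\cX^{-1}$ is bounded, so is $\theta$. At $v$ we have $\gamma^{(i)}\in w_iu^{(i)}g^{t-\tau}K$, for some $u^{(i)}\in U$. Hence the lower left block of $\Ad(w_iu^{(i)})^{-1}\theta_v$ is divisible by $\varpi^{nt}$. Equivalently,
$$
|\tr(\theta_vY)|\le H_t^{-1}\qquad\text{for all }Y\in\Ad(w_iu^{(i)})\fn(\fo).
$$
It follows from (A) and the compactness of $U$ that $\|\theta\|\ll H_t^{-1}$. Each class therefore has measure $O(H_t^{-N})$, and \eqref{eq:level} follows from \eqref{eq:survive}.

Summing \eqref{eq:level} over dyadic values of $\eta$, we arrive at the estimate
\begin{equation}\label{eq:sharp}
\int_\TT\prod_{i=1}^{30}|S_t(x_i,Z)|^{2s_1}\,\mathrm{d}Z\ll H_t^{-N}.
\end{equation}
Put $s_0=30s_1$. Consider the sum of $s_0$ independent conjugates $\gamma a\gamma^{-1}$, in which $s_1$ of the elements $\gamma$ have law $\mu_{t,x_i}$, for each $i$. The integral in \eqref{eq:sharp} is the probability that two independent copies of this sum are equal. By the Cauchy--Schwarz inequality, the set $\mathcal{A}_t$ of its values has $\gg H_t^N$ elements.

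Finally, let $\lambda$ run over the elements of $k$ with $|\lambda|_v\le H_t$ and $|\lambda|_w\le1$ for all $w\ne v$. Their number tends to infinity with $t$. The translates $\mathcal{A}_t+\lambda b$ all lie in a set of $O(H_t^N)$ elements of $\fg$, and so two of them meet if $t$ is large enough. Thus a non-zero multiple of $b$ belongs to $\mathcal{A}_t-\mathcal{A}_t$, which is the assertion of Theorem \ref{THM:large}.

\section{The mean value estimate}\label{sec:mean}

It remains to prove Proposition \ref{prop:mean}. We shall first determine the distribution of the leading $\varpi$-adic digits of $\gamma a\gamma^{-1}$. This requires a spectral gap whose exponent is proportional to $n^2$, which we extract from known results on the automorphic spectrum.

\begin{lemma}\label{lem:gap}
Let $f_1,f_2\in L^2(G(k)\backslash G(\A))$ be right invariant under $K(e)$. Then, with respect to the invariant probability measure,
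$$
\int f_1(z)f_2(zg^t)\,\mathrm{d}z=\int f_1\int f_2+O\left(q^{eN}H_t^{-n^2/40}\|f_1\|_2\|f_2\|_2\right).
$$
\end{lemma}

\begin{proof}
Every non-trivial irreducible constituent of $L^2(G(k)\backslash G(\A))$ occurs in the restriction of a unitary automorphic representation $\pi$ of $D_\A^\times$, by \cite[Chapter~4]{HS}. By the global Jacquet--Langlands correspondence \cite{Bad,BR}, the component $\pi_v$ is also the component of a discrete automorphic representation of $\GL_n$. According to M\oe glin and Waldspurger \cite{MW}, it is therefore a subquotient of the representation induced from
$$
\rho_v|\det|^{(m-1)/2}\otimes\rho_v|\det|^{(m-3)/2}\otimes\dots\otimes\rho_v|\det|^{-(m-1)/2},
$$
where $n=dm$ and $\rho$ is a unitary cuspidal representation of $\GL_d$. If $d=1$, then $G(F)$ acts trivially, and strong approximation forces our constituent to be trivial. Thus $d\ge2$.

Being generic and unitary, $\rho_v$ is induced from tempered representations twisted by real exponents in $(-\frac12,\frac12)$, by \cite{Tad}. Hence $\pi_v$ is a subquotient of a representation induced from twists of tempered ones, with $n$ exponents counted with multiplicity. These exponents sum to zero, and any $i$ of them have sum at most
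$$
\frac{i(n-i)}{2d}+\frac{\min\{i,n-i\}}{2}\le\left(\frac12+\frac2n\right)\frac{i(n-i)}{2}\le\frac34\cdot\frac{i(n-i)}{2}.
$$
In other words, the vector of exponents is dominated by $\frac34$ times the half-sum of the positive roots. The usual majorisation of induced matrix coefficients by a spherical function now shows that the smooth matrix coefficients of $\pi_v$ lie in $L^p(\SL_n(F))$, for all $p>8$.

Under this condition, Cowling, Haagerup and Howe \cite{CHH} bound the matrix coefficient of unit vectors $\xi_1,\xi_2$ by $(\dim\langle K\xi_1\rangle\dim\langle K\xi_2\rangle)^{1/2}\,\Xi^{1/4}$, where $\Xi$ is the Harish-Chandra function. For $K(e)$-invariant vectors both dimensions are at most $q^{eN}$. Moreover $\Xi(g^t)\ll(1+t)^{O(1)}H_t^{-r(n-r)/2}$, and $r(n-r)>n^2/5$ for $n\ge30$. The lemma follows on summing over the constituents.
\end{proof}

For $e\ge e_0$, put $\cR=\fo/\varpi^e\fo$ and $R=\#\cR=q^e$. Let $\nu_e$ be the law on $\fsl_n(\cR)$ of $\omega X\omega^{-1}$, where $\omega\in K$ and $X\in\fn(\fo)$ are independent and uniform.

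\begin{lemma}\label{lem:digits}
Let $x\in\cC\times K$, with $\cC$ compact, and suppose that $R\le H_t^{1/80}$. If $\gamma$ has law $\mu_{t,x}$, then the law of $\varpi^{nt}\gamma a\gamma^{-1}$ modulo $\varpi^e$ is $O_\cC(\nu_e)$.
\end{lemma}

\begin{proof}
Choose $u\in U$ uniformly, and then choose $\gamma$ with probability $\chi(\gamma^{-1}xug^t)$. Let $y\in K(e_0)$ be the component at $v$ of $\gamma^{-1}xug^t$. We claim that
\begin{equation}\label{eq:equi}
\PP\big(y\in y_0K(e)\mid u\in u_0K(e)\big)\ll R^{-N},
\end{equation}
for any $u_0\in U$ and $y_0\in K(e_0)$. We use Margulis's thickening argument, as in \cite{KM}. Fix a compact neighbourhood $\mathcal{V}$ of the identity in $G(\A')$. Let $E$ be the image of $\supp(\chi')\mathcal{V}\times y_0K(e)$ in $G(k)\backslash G(\A)$, so that $\vol(E)\ll R^{-N}$. Let $f_1$ be the density of the image of a uniform point of $xu_0(\mathcal{V}\times K(e))$, so that $\int f_1=1$ and $f_1\ll R^N$. By \eqref{eq:iwahori} and Lemma \ref{lem:gap}, the probability in \eqref{eq:equi} is at most
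$$
\int f_1(z)\mathbf{1}_E(zg^t)\,\mathrm{d}z\ll R^{-N}+R^NH_t^{-n^2/40}\ll R^{-N},
$$
as claimed.

Since $\gamma_v=x_vug^ty^{-1}$, we have
$$
\varpi^{nt}\gamma a\gamma^{-1}\equiv\Ad(x_vu)X\bmod{\varpi^e},
$$
where $X$ is the upper right block of $y^{-1}ay$. By \eqref{eq:equi} and (B), the law of $(u,X)$ modulo $\varpi^e$ is at most a constant multiple of the uniform law on $U\times\fn(\fo)$. This suffices, since $P\cap K$ preserves the uniform law on $\fn(\fo)$, and $x_vU(P\cap K)$ has a fixed positive measure in $K$.
\end{proof}

We next show that a bounded convolution power of $\nu_e$ is nearly flat. By orthogonality, this comes down to the probability that a block of a random conjugate of a given matrix vanishes. Over finite fields, probabilities of this kind are used by Browning, Sawin and Wang \cite[\S~5]{BSW} to bound the fibres of the commutator map.

\begin{lemma}\label{lem:flat}
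Let $0<\delta\le1$ and $l=\lceil2^{14}\delta^{-3}\rceil$. If $n\ge32/\delta$, then
$$
\nu_e^{*2l}(B)\ll R^{-N+3\delta n^2}\qquad\text{for all }B\in\fsl_n(\cR).
$$
\end{lemma}

\begin{proof}
For $Z\in\fsl_n(\cR)$, the Fourier transform $\widehat\nu_e(Z)$ is the probability that the lower left block of $\omega^{-1}Z\omega$ is zero. It suffices to prove that
\begin{equation}\label{eq:fourier}
\sum_Z\widehat\nu_e(Z)^{2l}\ll R^{3\delta n^2}.
\end{equation}
For $Y\in M_n(\cR)$, let $\iota(Y)$ be the size of the image of $Y$ on $\cR^n$. Call $Z$ \emph{exceptional} if $\iota(Z-z)\le R^{\delta n}$ for some $z\in\cR$. By Smith normal form, $Y=\sum_{i\le n}\varpi^{e-f_i}\xi_i\zeta_i^{\mathsf T}$ with $\iota(Y)=\prod_iq^{f_i}$, and the vectors $\xi_i,\zeta_i$ only matter modulo $\varpi^{f_i}$. Hence the number of exceptional $Z$ is at most $(e+1)^nR^{1+2\delta n^2}\ll R^{3\delta n^2}$.

Suppose that $Z$ is not exceptional, and put $m=\lfloor\delta n/32\rfloor\ge\delta n/64$. Let $\mathbf{p}$ consist of the first $m$ columns of $\omega$, and let $\mathbf{q}$ consist of the last $m$ rows of $\omega^{-1}$. Then $(\mathbf{p},\mathbf{q})$ is uniformly distributed among the pairs with $\mathbf{q}\mathbf{p}=0$ that have full rank modulo $\varpi$. There are $\gg R^{2mn-m^2}$ such pairs. Letting $\mathbf{p}$ and $\mathbf{q}$ instead be independent uniform matrices over $\cR$, we deduce that
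\begin{equation}\label{eq:frames}
\widehat\nu_e(Z)\ll R^{m^2}\,\PP(\mathbf{q}\mathbf{p}=\mathbf{q}Z\mathbf{p}=0)=R^{m^2}\,\EE\,(\#V_m)^{-m},
\end{equation}
where $V_j$ is the span of $p_1,Zp_1,\dots,p_j,Zp_j$, and the $p_i$ are the columns of $\mathbf{p}$.

Call $(\alpha,\beta)\in\cR^2$ \emph{light} if $\iota(\alpha+\beta Z)\le R^{\delta n/4}$. If $\beta$ divides $\alpha$, then $\iota(\alpha+\beta Z)\ge R^{\delta n}(\#\beta\cR/R)^n$. Otherwise $\iota(\alpha+\beta Z)=(\#\alpha\cR)^n\ge(\#\beta\cR)^n$. In either case a light pair has $\#\beta\cR\le R^{1-3\delta/4}$. If $(\alpha,\beta)$ and $(\alpha',\beta)$ are both light, then $\#(\alpha-\alpha')\cR\le R^{\delta/2}$. Thus there are at most $R^{1-\delta/4}$ light pairs.

Now condition on $p_1,\dots,p_{j-1}$. The probability that $(\alpha+\beta Z)p_j\in V_{j-1}$ for some pair that is not light is at most
$$
R^2\cdot\#V_{j-1}\cdot R^{-\delta n/4}\le R^{2+2m-8m}\le R^{-2m}.
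$$
If this does not happen, then the kernel of the surjection $\cR^2\to V_j/V_{j-1}$ consists of light pairs, and so $\#V_j\ge R^{1+\delta/4}\#V_{j-1}$. The conditional expectation of $(\#V_j/\#V_{j-1})^{-m}$ is therefore at most $2R^{-m(1+\delta/4)}$. Inserting this into \eqref{eq:frames} gives
$$
\widehat\nu_e(Z)\ll R^{-\delta m^2/4}\le R^{-n^2/l}.
$$
Hence the points that are not exceptional contribute $O(1)$ to \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
We may assume that $\eps\le1$ and that $\cC$ contains $\supp(\chi')$. Let $\delta=\eps/12$, let $l$ be as in Lemma \ref{lem:flat}, and take $n_0=\lceil32/\delta\rceil$. For $s\ge0$, put
$$
J_s(t)=H_t^N\sup_{x\in\cC\times K}\int_\TT|S_t(x,Z)|^{2s}\,\mathrm{d}Z,
$$
so that $J_0(t)=H_t^N$. We shall show that
\begin{equation}\label{eq:iterate}
J_{s+l}(t)\ll H_j^{6\delta n^2}J_s(t-j),\qquad\text{where } j=\lfloor t/160\rfloor,
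\end{equation}
for all sufficiently large $t$. Take $e=2nj$, so that $e\ge e_0$ and $R=H_j^2\le H_t^{1/80}$.

By \eqref{eq:split} and Jensen's inequality, we have
$$
\int_\TT|S_t(x,Z)|^{2s+2l}\,\mathrm{d}Z
\le\EE_{u\in U}\int_\TT|S_t(x,Z)|^{2l}\,|S_{t-j}(y_u,\gamma_u^{-1}Z\gamma_u)|^{2s}\,\mathrm{d}Z.
$$
The inner integral is the probability that $B=\gamma_uB'\gamma_u^{-1}$. Here $B$ is a sum of $l$ differences of conjugates of $a$ chosen according to $\mu_{t,x}$, and $B'$ is a sum of $s$ differences of conjugates chosen according to $\mu_{t-j,y_u}$, all choices being independent. By Fourier inversion, $B'$ takes any given value with probability at most $H_{t-j}^{-N}J_s(t-j)$.

Since $\|B'\|\le H_{t-j}$, the equation forces $\varpi^{nt}B$ to lie in $\varpi^{nj}\Ad(\gamma_u)\fsl_n(\fo)$. This lattice has index $H_j^N$ in $\fsl_n(\fo)$ and it contains $\varpi^e\fsl_n(\fo)$. The measure $\nu_e$ is invariant under negation, and so Lemmas \ref{lem:digits} and \ref{lem:flat} show that $\varpi^{nt}B$ lies in this lattice with probability $O(H_j^{-N}R^{3\delta n^2})$. This proves \eqref{eq:iterate}.

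Choose $m$, depending only on $\eps$, such that $(159/160)^m\le\eps/2$. Applying \eqref{eq:iterate} $m$ times, we obtain
$$
J_{ml}(t)\ll H_t^{6\delta n^2}H_t^{\eps N/2}\le H_t^{\eps n^2},
$$
the bound being trivial when $t=O(1)$. Thus the proposition holds with $s=ml$.
\end{proof}

\end{document}
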